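\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm}

\title{Elementary eigenvalue bounds for the Benilov--O'Brien--Sazonov operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\setN}{\mathbf{N}}
\newcommand{\setZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\maketitle

\begin{abstract}
Davies and Weir proved that the $n$th positive eigenvalue of an operator
describing a liquid film in a rotating cylinder tends to $n$ as a parameter
$\eps$ tends to zero. We give a short, elementary proof, which shows that this
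eigenvalue always lies between $n$ and $n+\eps n^2$.
\end{abstract}

\section{Introduction}

Benilov, O'Brien and Sazonov \cite{bobs} modelled a thin layer of liquid on the
inner wall of a rotating cylinder by an evolution equation
$\partial f/\partial t=Hf$ in $L^2(-\pi,\pi)$. The operator is given on periodic
$\mathcal{C}^2$ functions by
\[
  Hf=\eps\,(\sin(\theta)f')'+f'
\]
and is then closed. Their formal and numerical calculations led them to predict
that its eigenvalues are purely imaginary and approach the points of $i\setZ$ as
$\eps\to0$.

Let $0<\eps<2$. The resolvent of $H$ is compact by work of Davies \cite{davies},
and Weir \cite{weir1} established that the eigenvalues of $-iH$ are real; see
also \cite{cp}, and \cite{blm} for more general coefficients. Weir then studied
in \cite{weir2} the closure $L_\eps$ in $L^2((0,1),2w_\eps(x)\,\rd x)$ of the
operator
\begin{equation}\label{eq:L}
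  L_\eps f=-\frac{\eps}{2}\,w_\eps^{-1}(p_\eps f')',\qquad
  f\in D=\{f\in\mathcal{C}^\infty([0,1]):f(0)=0\},
\end{equation}
whose coefficients are
\[
  w_\eps(x)=\frac1x\left(\frac{1-x}{1+x}\right)^{1/\eps},\qquad
  p_\eps(x)=(1-x^2)\left(\frac{1-x}{1+x}\right)^{1/\eps}.
\]
He showed that $L_\eps$ is a non-negative self-adjoint operator with compact
resolvent, and that if $\lambda_{\eps,1}\le\lambda_{\eps,2}\le\cdots$ are its
eigenvalues, then those of $-iH$ are $0$ and $\pm\lambda_{\eps,n}$.

The prediction that $\lambda_{\eps,n}\to n$ as $\eps\to0$ was confirmed by Davies
and Weir \cite{dw}. They construct a self-adjoint limit operator, prove that its
polynomial eigenfunctions are complete, find its Green function, and estimate
integral kernels to obtain Hilbert--Schmidt convergence of the inverses. The
min-max principle is their last step. We apply that principle directly to
$L_\eps$ with $\eps$ fixed, which makes all four of the earlier steps
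unnecessary and gives the stronger conclusion
\[
  n\le\lambda_{\eps,n}\le n+\eps n^2 .
\]
The lower bound for $n=1$ is already in \cite{davies}. Chugunova and Volkmer
\cite{cv1,cv2} have also studied this spectral problem. We have not been able to
consult their papers, and so we claim no priority for the bounds or for the
change of variable below.

In Section~\ref{sec:unitary} we change the variable so that $\eps$ enters the
differential expression only through a factor $\sinh(\eps t)/\eps$
(Lemma~\ref{lem:unitary}). This factor lies between $t$ and
$(\e^{\eps t}-1)/\eps$. In Section~\ref{sec:comparison} we see that replacing it
by either of these gives an operator with a triangular matrix
(Lemma~\ref{lem:triangular}), and we derive one inequality from each
(Lemmas~\ref{lem:upper} and~\ref{lem:lower}). The bounds and the convergence
follow in Theorem~\ref{thm:main}. The proof takes for granted only the min-max
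principle and the properties of $L_\eps$ which were needed above to define
$\lambda_{\eps,n}$.

\section{A unitary transformation}\label{sec:unitary}

From now on $\eps\in(0,2)$ is fixed. We move the problem to the half-line by the
substitution $x=\tanh(\eps t/2)$.

\begin{definition}
Put $(Uf)(t)=\sqrt2\,f(\tanh(\eps t/2))$ and $\D=UD$. For functions on
$(0,\infty)$ we write
\[
  Tg=-\e^{t}(\e^{-t}g')'=g'-g'',\qquad
  Q(g,h)=\int_0^\infty g'\,\overline{h'}\,\e^{-t}\,\rd t,
\]
and $Q(g)=Q(g,g)$. If $\sigma$ is a positive continuous function on $(0,\infty)$,
then $\ip{\cdot}{\cdot}_\sigma$ and $\norm{\cdot}_\sigma$ denote the inner
product and norm of $L^2((0,\infty),\sigma(t)^{-1}\e^{-t}\,\rd t)$.
\end{definition}

Each $g\in\D$ is smooth on $[0,\infty)$, vanishes at $0$, and is bounded together
with its derivatives. Integration by parts therefore produces no boundary terms,
and for every $\sigma$ we have
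\begin{equation}\label{eq:parts}
  \ip{\sigma Tg}{h}_\sigma=Q(g,h),\qquad g,h\in\D.
\end{equation}

\begin{lemma}\label{lem:unitary}
Let $\rho(t)=\sinh(\eps t)/\eps$. Then for every $n\in\setN$
\begin{equation}\label{eq:minmax}
  \lambda_{\eps,n}=\inf_{\substack{E\subset\D\\ \dim E=n}}\;
  \sup_{0\ne g\in E}\frac{Q(g)}{\norm{g}_\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $x=\tanh(\eps t/2)$ we have
\begin{equation}\label{eq:sub}
  \frac{1-x}{1+x}=\e^{-\eps t},\qquad
  \frac{\rd x}{\rd t}=\frac{\eps}{2}(1-x^2)=\frac{x}{\rho},
\end{equation}
and consequently
\[
  w_\eps\,\rd x=\rho^{-1}\e^{-t}\,\rd t,\qquad
  w_\eps^{-1}\frac{\rd}{\rd x}=\rho\,\e^{t}\frac{\rd}{\rd t},\qquad
  \frac{\eps}{2}\,p_\eps\frac{\rd}{\rd x}=\e^{-t}\frac{\rd}{\rd t}.
\]
By the first relation $U$ maps $L^2((0,1),2w_\eps\,\rd x)$ unitarily onto
$L^2((0,\infty),\rho^{-1}\e^{-t}\,\rd t)$. By the other two and \eqref{eq:L},
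$UL_\eps U^{-1}=\rho T$ on $\D$.

The min-max principle \cite[Section~4.5]{stdo} states that the $n$th eigenvalue
of a non-negative self-adjoint operator $S$ with compact resolvent is the infimum
of $\sup_{0\ne g\in E}\ip{Sg}{g}/\norm{g}^2$ over the $n$-dimensional subspaces
$E$ of any given core for $S$. By the definition of $L_\eps$ as a closure, $\D$
is a core for $S=UL_\eps U^{-1}$. On this core $\ip{Sg}{g}_\rho=Q(g)$ by
\eqref{eq:parts}.
\end{proof}

\section{The comparison operators}\label{sec:comparison}

We shall compare $\rho T$ with two operators $\sigma_0T$ and $\sigma_\eps T$.
They are used only as differential expressions, so no question about their
domains arises.

\begin{definition}
Put $\sigma_0(t)=\tau_0(t)=t$ and
\[
  \sigma_\eps(t)=\frac{\e^{\eps t}-1}{\eps},\qquad
  \tau_\eps(t)=\frac{1-\e^{-\eps t}}{\eps}.
\]
For $\delta\in\{0,\eps\}$ and $n\in\setN$, let $E_{\delta,n}$ be the
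$n$-dimensional space spanned by
$\tau_\delta,\tau_\delta^2,\dots,\tau_\delta^n$.
\end{definition}

\begin{lemma}\label{lem:triangular}
For $\delta\in\{0,\eps\}$ the operator $\sigma_\delta T$ maps $E_{\delta,n}$ into
itself, and its eigenvalues there are $k+\delta k^2$, $k=1,\dots,n$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_\delta$, so that $\tau'=1-\delta\tau$ and
$\sigma_\delta\tau'=\tau$. Then
\[
  (\tau^k)'=k\tau^{k-1}\tau'=k\tau^{k-1}-\delta k\tau^k,\qquad
  (\tau^k)''=\{k(k-1)\tau^{k-2}-\delta k^2\tau^{k-1}\}\tau',
\]
and hence
\[
  \sigma_\delta T\tau^k=(k+\delta k^2)\tau^k-k(k-1)\tau^{k-1}.
\]
The last term vanishes for $k=1$. Thus $E_{\delta,n}$ is invariant, and the
matrix of $\sigma_\delta T$ is triangular with diagonal entries $k+\delta k^2$.
\end{proof}

Both operators are classical. With $t=2s$, $\sigma_0T$ is the limit operator of
\cite{dw}, where its polynomial eigenfunctions are found by the same calculation
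and related to the Laguerre polynomials of parameter $-1$. The substitution
$g=\e^{t/2}u$ turns $\sigma_\delta Tg=\lambda g$ into
$-u''-\lambda\sigma_\delta^{-1}u=-u/4$. This is the radial Schr\"odinger equation
with the Coulomb potential if $\delta=0$, and with the exactly solvable potential
of Hulth\'en \cite{hulthen} if $\delta=\eps$.

\begin{lemma}\label{lem:upper}
The space $E_{\eps,n}$ is contained in $\D$, and all $g\in E_{\eps,n}$ satisfy
\[
  Q(g)\le(n+\eps n^2)\norm{g}_{\sigma_\eps}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $\eps\tau_\eps=2x/(1+x)$. The positive integer powers of this
function of $x$ lie in $D$, so $E_{\eps,n}\subset\D$. By \eqref{eq:parts},
$\sigma_\eps T$ is a Hermitian operator with quadratic form $Q$ on the
finite-dimensional space $E_{\eps,n}$ with inner product
$\ip{\cdot}{\cdot}_{\sigma_\eps}$. Its largest eigenvalue is $n+\eps n^2$ by
Lemma~\ref{lem:triangular}.
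\end{proof}

For the opposite inequality we complete a square. This is the device of Jacobi
and Picone, familiar from proofs of the Sturm comparison theorem.

\begin{lemma}\label{lem:lower}
Every $n$-dimensional subspace $E$ of $\D$ contains a function $g\ne0$ with
\[
  Q(g)\ge n\norm{g}_{\sigma_0}^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:triangular} with $\delta=0$ provides a real polynomial $P\ne0$ of
degree at most $n$ such that $P(0)=0$ and $t(P'-P'')=nP$. Its logarithmic
derivative $r=P'/P$ satisfies
\[
  r'+r^2-r=\frac{P''-P'}{P}=-\frac nt .
\]
Since $P$ has at most $n-1$ positive zeros, some $g\ne0$ in $E$ vanishes at all
of them, and $g(0)=0$ as well. The poles of $r$ are simple and $r(t)\to0$ as
$t\to\infty$, so $rg$ extends to a smooth bounded function on $[0,\infty)$. Hence
$F=(rg)\,\overline{g}\,\e^{-t}$ is smooth on $[0,\infty)$ and vanishes at $0$ and
at $\infty$. Away from the zeros of $P$,
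\begin{align*}
  |g'-rg|^2\e^{-t}+F'
  &=\left\{|g'|^2+(r'+r^2-r)|g|^2\right\}\e^{-t}\\
  &=\left\{|g'|^2-\frac nt\,|g|^2\right\}\e^{-t}.
\end{align*}
Integrating over $(0,\infty)$ gives
\[
  Q(g)-n\norm{g}_{\sigma_0}^2=\int_0^\infty|g'-rg|^2\e^{-t}\,\rd t\ge0.\qedhere
\]
\end{proof}

\section{Bounds and convergence of the eigenvalues}

It remains to compare the three norms which have appeared.

\begin{theorem}\label{thm:main}
If $0<\eps<2$ and $n\in\setN$, then the $n$th eigenvalue of $L_\eps$ satisfies
\[
  n\le\lambda_{\eps,n}\le n+\eps n^2 .
\]
In particular, $\lim_{\eps\to0}\lambda_{\eps,n}=n$ for every $n\in\setN$.
\end{theorem}

\begin{proof}
The power series show that $u\le\sinh u\le\e^u-1$ for $u\ge0$. Therefore
$\sigma_0\le\rho\le\sigma_\eps$, and
\[
  \norm{g}_{\sigma_\eps}\le\norm{g}_\rho\le\norm{g}_{\sigma_0},\qquad g\in\D.
\]
By Lemma~\ref{lem:upper}, the supremum in \eqref{eq:minmax} is at most
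$n+\eps n^2$ when $E=E_{\eps,n}$. By Lemma~\ref{lem:lower}, it is at least $n$
for every $E$.
\end{proof}

\begin{remark}
The same argument accounts for the quadratic order of growth found in
\cite{weir2} for fixed $\eps$. In the proof of Lemma~\ref{lem:lower}, take
instead a real $P\ne0$ in $E_{\eps,n}$ with $\sigma_\eps TP=(n+\eps n^2)P$. It
has at most $n-1$ positive zeros because $\tau_\eps$ is strictly increasing.
Since $P$ is a polynomial in $\e^{-\eps t}$, the function $r=P'/P$ has only
simple poles and has a finite limit at $\infty$. The proof therefore goes through
with $(n+\eps n^2)/\sigma_\eps$ in place of $n/t$, and yields $g\ne0$ in $E$ with
$Q(g)\ge(n+\eps n^2)\norm{g}_{\sigma_\eps}^2$. As $\sigma_\eps\le2\rho$, we obtain
\[
  \tfrac12(n+\eps n^2)\le\lambda_{\eps,n}\le n+\eps n^2 .
\]
\end{remark}

\end{document}
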